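\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\U}{{\rm U}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\tchi}{\tilde{\chi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\half}{\tfrac12}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title[Extended characters on regular elements]
{Values of extended real-valued characters of finite general linear and unitary groups on all regular elements}
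\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be $\GL(n,\bbF_q)$ or $\U(n,\bbF_{q^2})$, and let $\tau$ be the transpose inverse automorphism. For all $n$ and $q$, we give a closed formula for the value of every irreducible character of $G\langle\tau\rangle$ on every regular element of the coset $G\tau$. Gow and Vinroot treated the case where $n$ is odd and the element squares to a regular unipotent. The formula proves their conjecture on the values $\pm\sqrt{\pm q}$ for even $n$, and it corrects their theorem for even $q$. We also express every extended character by Lusztig induction from a character labelled by $2$-cores, for both groups and in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $q$ be a power of a prime $p$. Let $G_n$ be either $\GL(n,\bbF_q)$ or $\U(n,\bbF_{q^2})$, and put $\epsilon=1$ in the first case and $\epsilon=-1$ in the second. Write $x'$ for the transpose of $x$, and let $G_n\langle\tau\rangle$ be the split extension of $G_n$ by the involution $\tau:x\mapsto(x')^{-1}$. An irreducible character $\chi$ of $G_n$ extends to this group exactly when it is real-valued. Its two extensions differ by a sign on the coset $G_n\tau$, and we write $\tchi$ for the restriction of either of them to the coset. All other irreducible characters of $G_n\langle\tau\rangle$ vanish there.

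Gow and Vinroot \cite{GV} found an analogue, for this coset, of the theorem of Green, Lehrer and Lusztig \cite{GLL}. Their main theorem states that if $n$ is odd, $g\in G_n\tau$, and $g^2$ is regular unipotent, then $\tchi(g)$ is $\pm1$ when $p\nmid\chi(1)$ and is $0$ otherwise. For $n$ even and $q$ odd, they conjectured that certain characters take the values $\pm\sqrt{\epsilon q}$ when $-g^2$ is regular unipotent.

An element of $G_n\tau$ is \emph{regular} if its centralizer in $\GL(n,\bar{\bbF}_q)$ has the least possible dimension, $\lfloor n/2\rfloor$. This includes every $g$ whose square is a cyclic matrix. We determine $\tchi(g)$ for all regular $g$, with no condition on $n$ or $q$. Let $f_g$ be the characteristic polynomial of $g^2$. The label of $\chi$ determines a pair of $2$-cores, which we call its core. Our main result is the following.

\medskip
\noindent (Theorem \ref{main}) Let $g\in G_n\tau$ be regular. After multiplying $\chi$ by a linear character of order $2$ if necessary, we have $\tchi(g)=0$ unless the core of $\chi$ is one of six cores $c_m$, of sizes $m=0,1,2,3,4,6$, and a certain polynomial $f_m$ of degree $m$ divides $f_g$. In that case $\tchi(g)$ is the product of two explicit factors: a quadratic Gauss sum, normalized to have square $(\epsilon q)^{\lfloor m/2\rfloor}$, and the coefficient of $f_g/f_m$ in a specialization of a product of Schur functions.

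\medskip
For elements related to regular unipotents, this takes the following form, where $l=\lfloor n/2\rfloor$.

\medskip
\noindent (Theorems \ref{oddq} and \ref{evenq}) Let $q$ be odd, $n$ even, and $-g^2$ regular unipotent. Then $\tchi(g)=0$ if $p\mid\chi(1)$. Of the other real-valued characters, $q^l$ give $\pm1$ and $q^{l-1}$ give $\pm\sqrt{\epsilon q}$.

Let $q$ be even and $g$ regular unipotent. Then $\tchi(g)=\pm1$ if $\chi(1)$ is odd. The characters of even degree give $0$, except that $q^{l-1}$ of them give $\pm\sqrt{\epsilon q}$ when $n\ge3$ is odd, and $q^{l-3}$ of them give $\pm q\sqrt{\epsilon q}$ when $n\ge6$ is even.

\medskip
The first statement proves the conjecture at the end of \cite[Section 6]{GV}. The second shows that the vanishing assertion of the main theorem of \cite{GV} fails for every even $q$ and every odd $n\ge3$. The reason is explained in Section \ref{chartwo}.

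In Section \ref{forms} we attach a Gauss sum to each element of $G_n\tau$. In Section \ref{induction} we make the class functions on these cosets into a module over a ring of symmetric functions. In Section \ref{extended} we locate every $\tchi$ in this module (Theorem \ref{structure}). Section \ref{unipotent} treats regular unipotent elements in centralizers, and Sections \ref{values} and \ref{chartwo} contain the character values. Theorem \ref{structure} holds on the whole coset. At non-regular elements it reduces the character values to generalized Green functions, which we do not compute.

The closest earlier work is that of Waldspurger \cite{Wa} and Shu \cite{Shu} on $\GL(n,\bbF_q)\tau$ for odd $q$. Using character sheaves, Waldspurger obtained an expansion like that of Theorem \ref{structure} for quadratic-unipotent characters. Shu extended it to all real-valued characters, assuming $q>n$. He thereby reduced the table to generalized Green functions of classical groups and computations in Weyl groups, and he wrote it out for $n=2,3$. Unipotent characters with a core of size at most $1$ had been treated by Digne and Michel \cite{DM}; see also Malle \cite{Ma}. Our proof uses no character sheaves, and it also covers unitary groups, small fields and characteristic $2$. The count $q^{l-1}$ in the conjecture of Gow and Vinroot was proved by Srinivasan and Vinroot \cite{SV}, and the fields of values of extended unipotent characters are given by Dudas and Malle \cite{DuM}. For Gauss sums at regular unipotent elements of connected groups, see \cite{DLM}.

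Several of our methods have precedents. Combining a congruence modulo $2$ with a norm that leaves no room for further terms is the main idea of \cite{GV}, and we use it repeatedly. Determining Lusztig induction from its commutation relations goes back to Asai \cite{As}. The twisting argument in Proposition \ref{orth} is the one used for the Mackey formula in \cite{Bo}. That the Weil representation removes the first row of a partition is familiar from the theory of character level \cite{GLT}.

\section{Bilinear forms and regular elements} \label{forms}

\noindent Let $\bbK=\bar{\bbF}_q$ and $\bar G_n=\GL(n,\bbK)$, and let $F_0$ raise all entries to the $q$-th power. Put $F=F_0$ if $\epsilon=1$ and $F=F_0\tau$ if $\epsilon=-1$. Omitting a bar will mean passing to $F$-fixed points. Put $\eta=(-1)^{(q-1)/2}$ for odd $p$, and $\eta=1$ for $p=2$.

An element $g=x\tau$ of $\bar G_n\tau$ defines the form $b_g(v,w)=v'x^{-1}w$ on $V=\bbK^n$. Its isometry group is the centralizer of $g$, and $b_g(w,v)=b_g(v,g^2w)$. Orthogonal sums and tensor products of forms give operations $g\oplus h$ and $g\otimes h$. Let $V^{\pm1}$ be the generalized eigenspaces of $g^2$ for $\pm1$. By \cite{Wall}, they are orthogonal summands of $V$, and within them the Jordan blocks of any one size can be split off orthogonally. Blocks of even size in $V^1$ have even multiplicity. Also $\dim V^1\equiv n\pmod 2$, and $\dim V^{-1}$ is even if $p$ is odd.

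For $g=x\tau\in G_n\tau$, let $V_g$ be the set of vectors fixed by $F_0$ if $\epsilon=1$, and by $xF_0$ if $\epsilon=-1$. This is an $\bbF_q$-structure on $V$, and $b_g$ takes values in $\bbF_q$ on it. When $\epsilon=-1$ we have $b_g(v,w)=v'F_0(w)$ on $V_g$. Fix a non-trivial additive character $\psi$ of $\bbF_q$, and set
\[
\omega(g)=q^{-n/2}\sum_{v\in V_g}\psi(b_g(v,v)).
\]
This is a class function, and $\omega(g\oplus h)=\omega(g)\omega(h)$. If $z\in G_n$ commutes with $g$ and $a^{-1}F(a)=z$, we call $aga^{-1}\in G_n\tau$ the \emph{twist} of $g$ by $z$. Twisting composes the Frobenius map that defines $V_g$ with $z$.

\begin{lemma} \label{gauss}
Let $D=\dim\ker(g^2+1)$. If $b_g(v,v)$ vanishes on $\ker(g^2+1)$, as it always does for odd $p$, then $\omega(g)^2=\eta^{n-D}q^D$. Otherwise $\omega(g)=0$. Twisting by $z$ multiplies $\omega(g)$ by $(-1)^k$, where $k$ is the rank of $(z-1)(g^2+1)$.
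\end{lemma}

\begin{proof}
The polar form of $b_g(v,v)$ has radical $\ker(g^2+1)$, so the first two assertions are the usual evaluation of a quadratic Gauss sum. If $\omega(g)\ne0$, we obtain a non-degenerate quadratic form on $V/\ker(g^2+1)\cong(g^2+1)V$. Twisting changes its type exactly when $z$ lies outside its special orthogonal group, that is, when $z-1$ has odd rank on this space. The two types have opposite Gauss sums.
\end{proof}

Let $g=su$ be the Jordan decomposition in $\bar G_n\langle\tau\rangle$. We always write $\bar C=C_{\bar G_n}(s)^\circ$ and $\bar C^1=\bar Cu$. For odd $p$, $\bar C^1=\bar C$ is the product of $\SO(V^1)$, $\Sp(V^{-1})$ and a \emph{linear factor}, which is a product of general linear groups. The full centralizer of $s$ has ${\rm O}(V^1)$ in place of $\SO(V^1)$. For $p=2$, the centralizer of $s$ is connected, and $\bar C^1$ is the product of $\GL(V^1)\tau$ and a linear factor. The latter is now a \emph{paired coset}: a coset $\bar M\sigma$, where $\bar M$ is a product of general linear groups which the involution $\sigma$ interchanges in pairs. We refer to all of these as the \emph{factors} of $\bar C^1$.

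We use the following known facts; for $p=2$ see \cite[I.2, I.4.8, II.10.2]{Sp} and \cite{LLS}. The element $g$ is regular if and only if $u$ is regular in every factor. Then $g^2$ has one Jordan block for each eigenvalue, except that for even $n$ the blocks on $V^1\neq0$ have sizes $\dim V^1-1$ and $1$. These Jordan types characterize regular elements unless $p=\dim V^1=2$. The regular elements with a given $f_g$ form one $\bar G_n$-class. A regular unipotent element $u$ of a factor normalizes a unique Borel subgroup. Its centralizer is connected, except in the following cases, where it has two components:
\[
\begin{array}{lllll}
{\rm(A)} & p \text{ odd}, & \Sp(N,\bbK), & N\ge2, & z=-1;\\
{\rm(B)} & p \text{ odd}, & \SO(N,\bbK), & N\ge4 \text{ even}, & z=-1;\\
{\rm(C)} & p=2, & \bar G_N\tau, & N\ge3 \text{ odd}, & z=u^2;\\
{\rm(D)} & p=2, & \bar G_N\tau, & N\ge6 \text{ even}, & z=u^2.
\end{array}
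\]
In these cases there are two rational classes of regular unipotents, of equal size. Twisting by the listed element $z$ interchanges them. For (C) and (D), this last point will follow from Lemma \ref{six}.

\section{Lusztig induction on the coset} \label{induction}

\noindent Let $\Xi$ be the group of elements of $\mathbb Q/\bbZ$ of order prime to $p$, and fix an embedding $\iota:\bbK^\times\to\mathbb C^\times$. The irreducible characters $\chi_\lambda$ of $G_n$ are labelled by the partition-valued functions $\lambda$ on $\Xi$ with $\lambda(\epsilon q\xi)=\lambda(\xi)$ and $|\lambda|=\sum_\xi|\lambda(\xi)|=n$. We use the convention that the trivial character has $\lambda(0)=(n)$. Up to sign, $\chi_\lambda$ corresponds to a product of Schur functions, one for each orbit of $\epsilon q$, and Lusztig induction $\circ$ from $G_a\times G_b$ corresponds to multiplication \cite{Mac,LS,TV}. The degree is prime to $p$ exactly when every $\lambda(\xi)$ has at most one part.

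By \cite[Lemma 3.1]{GV}, $\chi_\lambda$ is real-valued exactly when $\lambda$ is constant on each \emph{orbit} $\{\pm q^i\xi\}$. The corresponding functions $\tchi_\lambda$ form an orthonormal basis of the space $\cC_n$ of class functions on $G_n\tau$, where the scalar product is the mean over the coset. Let $\cC=\bigoplus_n\cC_n$, and let $\cZ$ be the $\bbZ$-span of all the $\tchi_\lambda$. We call $0$, and $\half$ if $p$ is odd, the \emph{special} points of $\Xi$. For $p=2$ we put $\lambda(\half)=\emptyset$.

A \emph{Levi coset} $\bar L^1$ is the set of elements of $\bar G_n\tau$ normalizing a parabolic subgroup and a Levi complement $\bar L$, when this set is non-empty and $F$-stable. It is conjugate to the product of a paired coset and some $\bar G_j\tau$. Digne and Michel define adjoint maps $R_L$ and ${}^*R_L$ between class functions on $L^1$ and on $G_n\tau$. We need the following properties \cite[Sections 2--4]{DM}, \cite[Section 2]{DMc}.

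Induction is transitive. It comes from a map on generalized characters of $\langle L^1\rangle$ which restricts to ordinary Lusztig induction from $L$ to $G_n$. It respects Lusztig series, since each cohomology group does so, by \cite[Theorem 6.2]{DL} and the K\"unneth formula. The Mackey formula holds if both parabolic subgroups are $F$-stable, or if one Levi subgroup is a torus. The constant function $1$ is the mean, over the Weyl group of the coset, of the functions $R_T(1)$. Finally, let $\Phi_s$ be the function $u\mapsto\Phi(su)$ on the unipotent elements of $C^1$, extended by zero. Then
\begin{equation} \label{charformula}
({}^*R_L\Phi)_s={}^*R^C_{C\cap L}(\Phi_s),\qquad
(R_L\Psi)_s=\sum_aR^C_{C\cap{}^aL}\big(({}^a\Psi)_s\big).
\end{equation}
In the first formula, $s$ is the semisimple part of an element of $L^1$. In the second, $a$ runs over representatives of the double cosets $CaL$ in $G_n$ for which $s$ is the semisimple part of an element of ${}^aL^1$.

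Let $W_r$ be the group of signed permutations of $r$ letters, and let $\sgn(w)$ be the product of the signs of the cycles of $w$. The Levi cosets of $\bar G_{2r}\tau$ belonging to tori are classified by the conjugacy classes of $W_r$. We label them $\bar T_w^1$ in such a way that $g\mapsto g^2$ identifies the set of $T_w$-classes in $T^1_w$ with
\[
S_w=\{t\in(\bbK^\times)^r\mid t^q=w(t)\}.
\]
Here $t$ stands for a matrix with eigenvalues $t_i^{\pm1}$, and we write $f_t$ for its characteristic polynomial. A cycle of length $k$ and sign $e$ contributes the factor $S(k,e)=\{t\in\bbK^\times\mid t^{q^k-e}=1\}$. Its characters are $\theta_\xi(t)=\iota(t)^{(q^k-e)\xi}$, for the $\xi\in\Xi$ killed by $q^k-e$. If $\theta$ is a character of $S_w$, then $g\mapsto\theta(g^2)$ is the restriction of a linear character of $\langle T_w^1\rangle$, namely $\theta$ composed with the transfer to $T_w$.

For a function $\theta$ on $S_w$ and $\phi\in\cC_j$, let $R_w(\theta,\phi)\in\cC_{2r+j}$ be induced from $\theta\otimes\phi$ on $T_w^1\times G_j\tau$. Call $\phi$ \emph{cuspidal} if it is killed by every Lusztig restriction to a proper Levi coset.

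\begin{lemma} \label{cusp}
(a) Let $\phi$ be cuspidal and $\phi(su)\ne0$. Then $(su)^2$ has no eigenvalue other than $\pm1$. If $p$ is odd, then $\bar C$ is semisimple and $\phi_s$ is killed by all proper Lusztig restrictions in $\bar C$.

(b) The functions $R_w(\theta,\phi)$ with $\phi$ cuspidal span $\cC$.
\end{lemma}

\begin{proof}
(a) The centralizer in $\bar G_j\tau$ of a non-trivial $F$-stable torus is a proper Levi coset, if it is non-empty. Apply the first formula of (\ref{charformula}) to the centralizer of the torus $(Z(\bar C)^u)^\circ$. As $\bar C\subseteq\bar L$ in this case, the torus must be trivial. For odd $p$, apply the formula also to the centralizer of the connected centre of a proper Levi subgroup of $\bar C$.

(b) By induction and transitivity, it suffices to show that the class functions on a paired coset $M\sigma$ are spanned by functions induced from tori. We may take $\sigma$ fixed by $F$, and we put $\bar H=\bar M^\sigma$. Centralizers are connected, and squaring matches the classes of $M\sigma$ with those of $H$. The classes of pairs $(T^1,\theta)$ likewise match the classes of such pairs in $H$. Since $\bar H$ is a product of general linear groups, these two sets have the same size. The induced functions are non-zero and pairwise orthogonal by the Mackey formula for tori.
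\end{proof}

\begin{proposition} \label{orth}
For $i=1,2$, let $\phi_i$ be cuspidal, $w_i\in W_{r_i}$, and $\theta_i$ a character of $S_{w_i}$. For any choice of parabolic subgroups, $\langle R_{w_1}(\theta_1,\phi_1),R_{w_2}(\theta_2,\phi_2)\rangle$ is zero if $r_1\ne r_2$. Otherwise it is $\langle\phi_1,\phi_2\rangle$ times the number of elements of $W_{r_1}$ which conjugate $(w_2,\theta_2)$ to $(w_1,\theta_1)$.
\end{proposition}

\begin{proof}
Write $\Psi_i=\theta_i\otimes\phi_i$, a function on $L_i^1\subseteq G_n\tau$. We must prove that
\begin{equation} \label{mackey}
\langle R_{L_1}\Psi_1,R_{L_2}\Psi_2\rangle=|L_1|^{-1}\sum_a\langle\Psi_1,{}^a\Psi_2\rangle,
\end{equation}
summed over $a\in G_n$ with ${}^a\bar L_2^1=\bar L_1^1$. We use induction on $n$, and split both sides according to the class of the semisimple part $s$.

If $({}^a\Psi_i)_s\ne0$, Lemma \ref{cusp} shows that ${}^a\bar L_i^1$ is determined by the Levi coset of $\bar C^1$ which it defines. Indeed the two coincide for $p=2$, and for odd $p$ the first is the centralizer of the connected centre of the second. Suppose that the analogue of (\ref{mackey}) holds in $\bar C^1$ for the functions $({}^a\Psi_i)_s$. Then, by (\ref{charformula}), the class of $s$ contributes to each side the amount
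\[
\frac1{|C_{G_n}(s)|\,|L_1|\,|L_2|}\sum_{a_1,a_2}\sum_u{}^{a_1}\Psi_1(su)\,\overline{{}^{a_2}\Psi_2(su)}.
\]
Here $a_1,a_2\in G_n$ satisfy ${}^{a_1}\bar L_1^1={}^{a_2}\bar L_2^1$, and $su$ runs over the rational elements of this coset with semisimple part $s$.

For odd $p$, the supposition follows from Lemma \ref{cusp} and the Mackey formula for connected groups, which holds for $q>2$ \cite{BM}. For $p=2$ and $s\ne1$, it follows from the torus case in the linear factor and from the inductive hypothesis in $\GL(V^1)\tau$.

So let $p=2$. The difference of the two sides of (\ref{mackey}) now comes from unipotent elements, and hence does not depend on $\theta_1,\theta_2$. Since restriction respects Lusztig series, we may assume that each $\phi_i$ lies in one series. If $S_{w_1}\ne1$, a trivial and a non-trivial $\theta_1$ give different values of $|\lambda(0)|$. For one of these choices, $\Psi_1$ and $\Psi_2$ belong to different series of $G_n$, and both sides vanish. The same applies if $S_{w_2}\ne1$. If both groups are trivial, then both $w_i$ are trivial and both parabolic subgroups are $F$-stable, so the Mackey formula applies.
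\end{proof}

In particular, these functions do not depend on the parabolic subgroup. If $w\in W_k$ is one cycle of sign $e$, define an operator on $\cC$ by
\[
I(k,e,\xi)\,\phi=R_w(\theta_\xi,\phi).
\]
By transitivity, Lemma \ref{cusp} and Proposition \ref{orth}, these operators commute and depend on $\xi$ only through its orbit. They generate a polynomial ring $\cA$, and $\cC$ is the tensor product of $\cA$ with the space of cuspidal functions.

We identify $\cA$ with a ring of symmetric functions. A non-special orbit $\fo$ has size $2d$, where $q^d\xi=e\xi$ for $\xi\in\fo$ and a sign $e$. It receives one set of variables $Y_\fo$. A special point $\xi$ receives two sets $Y_\xi^\pm$. The power sums are
\begin{equation} \label{powersums}
\begin{aligned}
p_k(Y_\fo)&=I(dk,e^k,\xi),\\
p_k(Y_\xi^\pm)&=\half\big(I(k,1,\xi)\pm\sigma_k(\xi)I(k,-1,\xi)\big),
\end{aligned}
\end{equation}
where the signs $\sigma_k(\xi)$ will be chosen later. The centralizer of a $k$-cycle in $W_k$ has order $2k$, and it permutes the orbit of $\xi$ transitively. Proposition \ref{orth} therefore says that, for any choice of signs, the scalar product on $\cA$ is the usual one, in which products of Schur functions are orthonormal.

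Recall that adding a rim $2k$-hook to a partition amounts to adding a rim $k$-hook to one component of its $2$-quotient. After changing the signs of some Schur functions, multiplication by $p_{2k}$ acts on $2$-quotients as the sum of the operators $p_k$ on the two components \cite[I.1, I.5, Examples]{Mac}.

\begin{lemma} \label{parity}
(a) Let $\xi$ be special. Then $I(k,e,\xi)\tchi_\nu=\sum\pm\tchi_\lambda$, summed over all $\lambda$ obtained by adding a rim $2k$-hook to $\nu(\xi)$.

(b) The complete symmetric functions $h_r(Y_\fo)$ and $h_r(Y_\xi^+\cup Y_\xi^-)$ preserve $\cZ$. Modulo $2$ they act by Pieri's rule, on the partition at $\fo$ and on the $2$-quotient of the partition at $\xi$ respectively.
\end{lemma}

\begin{proof}
Suppose that a generalized character of $G_n\langle\tau\rangle$ contains the two extensions of $\chi$ with multiplicities $m_1$ and $m_2$. Then it contains $\tchi$ with coefficient $\pm(m_1-m_2)$ on the coset, and $\chi$ with multiplicity $m_1+m_2$ on $G_n$. So induction of an extended character has integer coefficients, congruent modulo $2$ to those of ordinary Lusztig induction.

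(a) The ordinary operator underlying $I=I(k,e,\xi)$ is multiplication by $p_k^2$ or $p_{2k}$, and these agree modulo $2$. Hence each listed $\lambda$ has an odd coefficient. Proposition \ref{orth} gives $I^*I-II^*=2k$. By induction on $|\nu|$, the number $\|I\tchi_\nu\|^2$ is thus $2k$ plus the number of removable rim $2k$-hooks of $\nu(\xi)$. This is the number of addable ones, and (a) follows.

(b) Take a paired coset $M\sigma$ for which $M^\sigma$ is $\GL(r,\bbF_{q^d})$ if $e=1$, and $\U(r,\bbF_{q^{2d}})$ if $e=-1$. At a special point take $d=e=1$. Applying $\theta_\xi$ to the determinant of one block of $g^2$ gives a linear character on this coset. By the expansion of the constant function, the operator in question is induction from this linear character. The underlying ordinary operator is, up to sign, multiplication by $h_r$ at each orbit of $\epsilon q$ in $\fo$. At a special point it is multiplication by $h_r^2$ or by the plethysm $h_r[p_2]$, and these agree modulo $2$.
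\end{proof}

\section{The extended characters} \label{extended}

\noindent The \emph{core} of $\lambda$ is the label $c$ for which $c(\xi)$ is the $2$-core of $\lambda(\xi)$ at the special points, and is empty elsewhere. By Lemma \ref{parity}(a) and a comparison of Lusztig series, $\tchi_c$ is orthogonal to the image of every $I(k,e,\xi)$. Hence it is cuspidal.

We order the $2$-quotient $(\mu^+,\mu^-)$ of a partition $\mu$ so that lengthening the first row of its $2$-core by $2r$ gives the quotient $((r),\emptyset)$. Put
\[
\bs_\lambda=\prod_{\fo}s_{\lambda(\fo)}(Y_\fo)\prod_{\xi\text{ special}}s_{\lambda(\xi)^+}(Y_\xi^+)\,s_{\lambda(\xi)^-}(Y_\xi^-)\in\cA.
\]

\begin{lemma} \label{somesigns}
For each core $c$, there are signs $\sigma_k(\xi)$ such that $\tchi_\lambda=\pm\bs_\lambda\tchi_c$ for all $\lambda$ with core $c$.
\end{lemma}

\begin{proof}
It suffices to treat labels supported on the special points. Indeed, Lemma \ref{parity}(b) and the Jacobi--Trudi identity then show that $\bs_\lambda\tchi_c$ always lies in $\cZ$ and is congruent to $\tchi_\lambda$ modulo $2$. Since it has norm $1$, it equals $\pm\tchi_\lambda$.

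Index the labels supported on special points by their $2$-quotients $\alpha$. Write $v_\alpha$ for $\tchi_\lambda$ and $s_\alpha$ for $\bs_\lambda\tchi_c$. By Lemma \ref{parity}(a), these are two orthonormal bases of the same space. Assume that $\sigma_k(\xi)$ has been chosen for $k<r$, and that $v_\alpha=s_\alpha$ for $|\alpha|<r$.

Let $B=\sum_\xi I(1,1,\xi)$, summed over the special points, and let $|\alpha|=r$. If $\nu_1\ne\nu_2$ arise from $\alpha$ by removing a box, then $\langle Bs_{\nu_1},Bs_{\nu_2}\rangle=1$, and $v_\alpha$ is the only common constituent. So we may fix the sign of $v_\alpha$ to make $\langle Bs_\nu,v_\alpha\rangle=1$ for all such $\nu$. Then
\begin{equation} \label{boxes}
B^*(v_\alpha-s_\alpha)=0,\qquad\sum_{\alpha\supset\nu}(v_\alpha-s_\alpha)=0\quad(|\nu|=r-1).
\end{equation}
Choose $\sigma_r(\xi)=\langle I(r,-1,\xi)\tchi_c,v_\alpha\rangle$, where $\alpha$ is one row in the component $Y^+_\xi$.

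Fix $P=p_k(Y_\xi^+)\pm p_k(Y_\xi^-)$ and $\mu$ of size $r-k$. Call $\alpha$ \emph{bad} if $\langle Ps_\mu,v_\alpha\rangle\ne\langle Ps_\mu,s_\alpha\rangle$. The vectors $Ps_\mu$ span the part of degree $r$, so we must show that nothing is bad. If $\alpha$ is bad, then $\alpha/\mu$ is a rim $k$-hook, and the two scalar products are opposite signs. By (\ref{boxes}), any removable box of $\alpha$ can be moved so as to give another bad $\beta$. As $\beta\supset\mu$, every removable box of a bad $\alpha$ lies in $\alpha/\mu$. In particular, $\alpha$ has only one non-empty component.

Let $r\ge2$. Among the bad $\alpha$ in a given component, take the one whose hook lies furthest to the north-east. If $k=1$, then $\alpha$ has one removable box, so $P^*(v_\alpha-s_\alpha)$ is a non-zero multiple of $s_\mu$. This vector is killed by $B^*$, whereas $B^*s_\mu\ne0$. Hence $k\ge2$. The hooks $\alpha/\mu$ and $\beta/\mu$ share $k-1$ boxes, so the box moved is the north-east end of $\alpha/\mu$. Thus $\alpha$ has only one removable box. It is therefore a rectangle, the hook lies in its last row, and $\beta$ is obtained by moving the corner to a new row. If $\alpha$ had two or more rows, $\beta$ would have a removable box in $\mu$. So $\alpha=(r)$ and $\beta=(r-1,1)$, which forces $\mu=\emptyset$.

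It remains, for all $r\geq1$, to exclude a bad single row when $k=r$. First take $P=I(r,1,\xi)$. The case $r=1$ holds by our normalization. For $r\ge2$, the function $h_r(Y_\xi^+\cup Y_\xi^-)$ is $P/r$ plus products of smaller power sums. A bad row would occur in $h_r(Y_\xi^+\cup Y_\xi^-)\tchi_c$ with coefficient $1-2/r$, but this coefficient is an odd integer by Lemma \ref{parity}(b). Now take $P=\sigma_r(\xi)I(r,-1,\xi)$. Nothing in the component $Y_\xi^+$ is bad, by the choice of $\sigma_r(\xi)$. So the $r$ hooks in that component contribute $r$ to $\langle I(r,1,\xi)\tchi_c,P\tchi_c\rangle=0$. Each of the $r$ hooks in the component $Y_\xi^-$ must then contribute $-1$, and none of them is bad.
\end{proof}

We find the signs by means of Gauss sums. Let $\check c$ be the core obtained from $c$ by deleting the first row of $c(0)$, and put $j=|\check c|$. Let $c[r]$ be the label obtained by lengthening this row by $2r$. For $n=|c|+2r$ and $g\in G_n\tau$, define
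\begin{equation} \label{theta}
\Theta_r(g)=|G_j|^{-1}\sum_{h\in G_j\tau}\omega(g\otimes h)\,\overline{\tchi_{\check c}(h)}.
\end{equation}

\begin{lemma} \label{weil}
We have $\Theta_r=\zeta_r\tchi_{c[r]}+\Theta_r^<$, where $\zeta_r^2=\epsilon^{nj}(\epsilon\eta)^{|c(1/2)|}$. The function $\Theta_r^<$ is a combination of $\tchi_\lambda$ such that $\lambda$ agrees with $c$ away from $0$ and the $2$-core of $\lambda(0)$ is smaller than $c(0)$.
\end{lemma}

\begin{proof}
Let $N=nj$, and let $\Pi$ be the Weil representation of $G_N$, with character $\epsilon^N(\epsilon q)^{\dim\ker(x-1)}$. We claim that there is an operator $J$ with
\[
J\Pi(x)=\Pi(\tau(x))J,\qquad J^2=\epsilon^N\Pi(-1),\qquad {\rm tr}(\Pi(x)J)=\omega(x\tau).
\]
For $\epsilon=1$, take the normalized Fourier transform on functions on $\bbF_q^N$. For $\epsilon=-1$, consider the $\psi$-part of the compactly supported cohomology of the variety $y^q-y=v'F_0(v)$. By the main theorem of Imai and Tsushima \cite{IT}, after rescaling the variables, it is concentrated in degree $N$ and affords $\Pi$. Let $J$ be $(-1)^Nq^{-N/2}F_0$, acting on the dual space. The third relation is then the Lefschetz formula for $xF_0$. For the second, the K\"unneth formula reduces us to $N=1$. The space is then a sum of $q$ distinct characters of $G_1$, on which the map $(y,v)\mapsto(y^{q^2},-v^{q^2})$ acts by Gauss sums of absolute value $q$. If $v^{q^2}=-v$, then $v^{q+1}$ has trace zero over $\bbF_q$, so the Lefschetz formula gives total trace $-q^2$. Each eigenvalue is therefore $-q$, and the claim follows.

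For $x\in G_n$ and $y\in G_j$ we have
\[
(\epsilon q)^{\dim\ker(x\otimes y-1)}=\sum_i\epsilon^i\sum_{\alpha\in{\rm Irr}(G_i)}(\alpha\circ1_{n-i})(x)\,(\alpha\circ1_{j-i})(y).
\]
For $\epsilon=1$ this is the decomposition of the $n\times j$ matrices by rank. The function $\sum_\alpha\alpha\otimes\alpha$ is given by centralizer orders, and the structure constants of $\circ$ on indicator functions of classes are Hall polynomials \cite{Mac,TV}. So for either $\epsilon$ the formula is a product, over the $F$-orbits of eigenvalues, of polynomial identities evaluated at $(\epsilon q)^d$, where $d$ is the size of the orbit. These identities hold at all prime powers, and hence identically.

Suppose that $\chi_\lambda\otimes\chi_{\check c}$ occurs in $\Pi$. By Pieri's rule, $\lambda$ arises from $\check c$ by removing a horizontal strip at $0$ and then adding one. Either $\lambda=c[r]$, which occurs once, or $\lambda(0)$ has fewer boxes below its first row than $c(0)$ has. In the second case its $2$-core is smaller than $c(0)$. On the constituent $\chi_{c[r]}\otimes\chi_{\check c}$, the operator $J$ is a scalar $\zeta_r$ times $\tau\otimes\tau$. The central character of $\chi_{\check c}$ at $-1$ is $(\epsilon\eta)^{|c(1/2)|}$, which gives the value of $\zeta_r^2$.
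\end{proof}

\begin{theorem} \label{structure}
Let $n$ and $q$ be arbitrary, and let $\chi_\lambda$ be a real-valued irreducible character of $G_n$ with core $c$. Let $c(0)$ have $a$ rows and $c(\half)$ have $b$ rows. Then
\[
\tchi_\lambda=\pm\bs_\lambda\tchi_c,
\]
where the signs in (\ref{powersums}) are $\sigma_k(0)=(-1)^{n+a}$ and $\sigma_k(\half)=(-1)^{n+b+1}$.
\end{theorem}

\begin{proof}
Take signs as in Lemma \ref{somesigns}, and choose $\tchi_{c[r]}=h_r(Y_0^+)\tchi_c$. Suppose that $g_0\in T_w^1$, with $w\in W_r$, and that $g_0^2$ has $2r$ distinct eigenvalues. None of them is $\pm1$. If $\tchi_{\check c}(h)\ne0$, the quadratic form of $g_0\otimes h$ is non-degenerate, by Lemma \ref{cusp}. Choosing one eigenvalue of $g_0^2$ from each inverse pair gives a maximal totally singular subspace. It meets its Frobenius image in codimension $j$ times the number of sign changes of $w$. Hence $\omega(g_0\otimes h)=\sgn(w)^j$, and
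\[
\Theta_r(g_0\oplus g_1)=\sgn(w)^j\Theta_0(g_1)\qquad(g_1\in G_{|c|}\tau).
\]
If $\tchi_c(g_1)\neq0$, then by (\ref{charformula}) the left side is also the value of the Lusztig restriction of $\Theta_r$ to $T_w^1\times G_{|c|}\tau$. Taking the scalar product with $\tchi_c$ and using Lemma \ref{weil}, we obtain
\[
\sgn(w)^j\zeta_0=\sum_\theta\theta(g_0^2)\langle\Theta_r,R_w(\theta,\tchi_c)\rangle=\zeta_r\prod\sigma_k(0),
\]
with one factor for each negative cycle of $w$, of length $k$.

A generator of $S(k,e)$ gives $2k$ distinct eigenvalues if $e=-1$ or $k\ge3$. We may therefore take for $w$ a positive $(k+3)$-cycle, and also the product of a positive $3$-cycle and a negative $k$-cycle. Comparing the two gives $\sigma_k(0)=(-1)^j=(-1)^{n+a}$.

For odd $p$, let $\delta(x\tau)=\iota(\det x)^{(q-\epsilon)/2}$. This extends a linear character of order $2$, and multiplication by it translates labels by $\half$. On $T_w^1$, for one cycle $w$ of length $k$ and sign $e$, it is a constant multiple of $\theta_{1/2}(g^2)$. The elements with $g^2=-1$ correspond to alternating forms, so they are all conjugate and have $\delta(g)=1$. Since $\theta_{1/2}(-1)=e\eta^k$, we get
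\[
\delta\,I(k,e,0)\,\delta=e\eta^kI(k,e,\half).
\]
Now $\sigma_k(\xi)$ is the ratio of the coefficients of a single row in the component $Y_\xi^+$ in $I(k,-1,\xi)\tchi_c$ and $I(k,1,\xi)\tchi_c$. So $\sigma_k(\half)$ for $c$ is minus $\sigma_k(0)$ for the translated core, as required.
\end{proof}

\section{Small cores and regular unipotent elements} \label{unipotent}

\noindent We define cores $c_m$ of size $m$, polynomials $f_m$, and numbers $\beta_m$ by the following table. Either square root may be taken for $\beta_m$. The rows $m=2,4$ are omitted when $p=2$, and $j=|\check c_m|$ as before.
\[
\begin{array}{c|c|c|c|c|c}
m & c_m(0) & c_m(\half) & f_m & j & \beta_m^2\\ \hline
0 & \emptyset & \emptyset & 1 & 0 & 1\\
1 & (1) & \emptyset & X-1 & 0 & 1\\
2 & (1) & (1) & (X+1)^2 & 1 & \epsilon\eta\\
3 & (2,1) & \emptyset & (X-1)(X+1)^2 & 1 & \epsilon\\
4 & (2,1) & (1) & (X-1)^4 & 2 & \eta q\\
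6 & (3,2,1) & \emptyset & (X-1)^4(X+1)^2 & 3 & \epsilon q
\end{array}
\]
Let $\cO_m$ be the set of regular $g\in G_m\tau$ with $f_g=f_m$. The connected centralizer of such an element is unipotent of dimension $\lfloor m/2\rfloor$, so $|\cO_m|=q^{-\lfloor m/2\rfloor}|G_m|$. Fix $h\in\cO_j$ and define
\[
\gamma_m(g)=\beta_m^{-1}\,\omega(g\otimes h).
\]
For $m\le1$ this is a constant sign.

\begin{lemma} \label{six}
Let $c=c_m$ with $m\ge2$, let $n=m+2r$, and let $g\in G_n\tau$ be regular with $f_m\mid f_g$.

(a) We have $\gamma_m(g)^2=(\epsilon q)^{\lfloor m/2\rfloor}$ and $\Theta_r(g)=\pm\zeta_r\gamma_m(g)$, with a sign independent of $g$.

(b) The value $\gamma_m(g)$ changes sign when $g$ is twisted by the element $z$ of its factor of type {\rm(A)}, if $m=2,3,6$; of type {\rm(B)}, if $m=4,6$; and of type {\rm(C)} or {\rm(D)}, if $p=2$.

(c) For a suitable choice of extension, $\tchi_c$ equals $\gamma_m$ on $\cO_m$ and vanishes elsewhere.
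\end{lemma}

\begin{proof}
For $m=2,3$, the function $\tchi_{\check c}$ on $G_1\tau=\cO_1$ is $\pm\delta$ or $\pm1$ respectively. For $m=4,6$ we have $\check c=c_j$. By induction, then, $\tchi_{\check c}$ is supported on $\cO_j$ and has square $(\epsilon q)^{\lfloor j/2\rfloor}$ there. Let $W$ be the space of $h$. For an arbitrary $g\in G_n\tau$, let $k_-$ be the number of Jordan blocks of $g^2$ on $V^{-1}$, and $k_+$ the number of blocks of size $1$ on $V^1$. We use Lemma \ref{gauss}, together with the fact that the tensor product of unipotent blocks of sizes $N_1$ and $N_2$ has a fixed space of dimension $\min(N_1,N_2)$.

Let $p$ be odd. The classes in $\cO_j$ arise from $h$ by twisting with $-1$ on $W^1$ (if $m=2,3,6$) and with $-1$ on $W^{-1}$ (if $m=4,6$). These twists multiply $\omega(g\otimes h)$ by $(-1)^{n-k_-}$ and $(-1)^{k_+}$. They multiply $\tchi_{\check c}(h)$ by $(-1)^{n-1}$ and $-1$. So the terms of (\ref{theta}) over $\cO_j$ are all equal if the relevant numbers among $k_-,k_+$ are odd, and otherwise they cancel. This condition holds for regular $g$ with $f_m\mid f_g$. An odd $k_-$ forces $\dim V^{-1}\ge2$, and for even $n$ an odd $k_+$ forces $\dim V^1\ge4$. For $n=m$ the condition therefore holds only on $\cO_m$. For (b), the element $z\otimes1$ is $-1$ on a summand of even dimension, which meets the radical in dimension $1$ in type (A) and $3$ in type (B).

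Let $p=2$. Suppose that $M$ and $M^\circ$ carry forms with a single unipotent block each, of odd sizes $N\ge N^\circ$. We claim that the quadratic form on $M\otimes M^\circ$ vanishes on the radical exactly when $N>N^\circ$. Let $M_i$ and $M_i^\circ$ be the invariant subspaces of dimension $i$, so that $M_i^\perp=M_{N-i}$. The radical consists of the equivariant maps from the dual of $M^\circ$ to $M$, so it lies in $\sum_iM_i\otimes M^\circ_{N^\circ+1-i}$. This space is totally isotropic if $N>N^\circ$. If $N=N^\circ$, we may take the two Gram matrices over $\bbK$ to be $y$ and $(y')^{-1}$. The identity tensor then lies in the radical, and the quadratic form has value $N\ne0$ on it. This proves the claim.

It follows that $\omega(g\otimes h)\ne0$ for regular $g$ with $f_m\mid f_g$. If $N$ is the size of the larger block on $V^1$, twisting $g$ by $z$ produces the sign $(-1)^{(N-1)j-j}=-1$. This proves (b). For $m=3$, the set $\cO_1$ is one class. For $m=6$, twisting $h$ by $h^2$ interchanges the two classes of $\cO_3$, negates $\tchi_{\check c}(h)$, and multiplies $\omega(g\otimes h)$ by $(-1)^{k_+}$. So the terms of (\ref{theta}) are equal if $k_+$ is odd, and otherwise they cancel. Now let $n=m$ and $g\notin\cO_m$, with $k_+$ odd if $m=6$. The type of $V^1$ is $(1)$ or $(1^3)$ for $m=3$, and $(3,1)$ or $(3,1^3)$ for $m=6$. In each case a single block of size $j$ splits off orthogonally, so $\omega(g\otimes h)=0$ by the claim.

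For every $p$ we have now shown that $\Theta_0$ vanishes outside $\cO_m$, and that $\Theta_r(g)=\omega(g\otimes h)/\tchi_{\check c}(h)$ for $g$ as in the statement. The radical for $g\otimes h$ has dimension $1,1,3,4$ when $m=2,3,4,6$. Hence $\omega(g\otimes h)^2$ is $\eta q$, $q$, $\eta q^3$, $q^4$ respectively. Since $\beta_m^2=\zeta_r^2\tchi_{\check c}(h)^2$, this gives (a). Finally, $\Theta_0$ has norm $1$ by the formula for $|\cO_m|$, so Lemma \ref{weil} yields $\Theta_0=\zeta_0\tchi_c$. This is (c).
\end{proof}

Let $\bar C^1$ now be a single factor, and let $1_\reg$ be the indicator function of its rational regular unipotent elements. In cases (A), (B), (C), (D), put $m=2,4,3,6$ respectively and $N=m+2r$. Let $\Delta$ be $1$ on one regular unipotent class, $-1$ on the other, and $0$ elsewhere. The factor of the same type with $N=m$ will be called the \emph{small factor}, and its function $\Delta$ will be written $\Delta_0$. Each $w\in W_r$ gives a Levi coset of $\bar C^1$ which is the product of a torus part and a small factor. Let $Q_w$ be induced from the unipotently supported function $1\otimes\Delta_0$ on it.

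\begin{proposition} \label{local}
(a) In every factor, the Green functions of tori take the value $1$ on regular unipotent elements, and $1_\reg$ is a linear combination of them.

(b) In cases {\rm(A)--(D)}, each $Q_w$ agrees with $\pm\Delta$ on regular unipotent elements, and $\Delta$ is a linear combination of the $Q_w$.
\end{proposition}

\begin{proof}
Suppose first that the Green function of each torus $T$ has a constant value $a_T$ on the regular unipotents. Let $n_T$ be the number of $T$-classes in the corresponding Levi coset. The mean of $n_T$ over the Weyl group is the order of the group of rational points of the connected centralizer of a regular unipotent, which is $\|1_\reg\|^{-2}$. Bessel's inequality therefore says that the mean of $n_Ta_T^2$ is at most the mean of $n_T$. Equality holds exactly when $1_\reg$ lies in the span of the Green functions.

For odd $p$ we have $a_T=1$ by \cite[Theorem 9.16]{DL}. For $p=2$, the integer $a_T$ is the Lefschetz number of a $2$-element on a Deligne--Lusztig variety of odd Euler characteristic. It is therefore odd, and the inequality gives $a_T=\pm1$. The mean of the $a_T$ is $1$, by the expansion of the constant function, so again $a_T=1$. This proves (a) except in cases (C) and (D).

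We turn to (b). Realize $\bar C$ as the connected centralizer of $s\in G_N\langle\tau\rangle$, where $s=1$ for $p=2$, and $b_s$ is alternating in case (A) and symmetric in case (B). Let $c=c_m$, $l=\lfloor N/2\rfloor$ and $\kappa^2=(\epsilon q)^{l-r}$. Only one double coset contributes in (\ref{charformula}), so Lemma \ref{six} gives $R_w(1,\tchi_c)_s=\pm\kappa Q_w$. Let $u,u^*$ represent the two regular classes, and put
\[
a_w=\half(Q_w(u)-Q_w(u^*))\in\mathbb Q.
\]
By the analogue of (\ref{mackey}) in $\bar C^1$, the $Q_w$ for non-conjugate $w$ are orthogonal, and $\|Q_w\|^2=|C_{W_r}(w)|\,|S_w|^{-1}q^{r-l}$. (In case (B), the full orthogonal group of the small factor fixes $\Delta_0$, because $\tchi_c$ is a class function.) Since $\|\Delta\|^2=q^{-l}$, Bessel's inequality reads
\begin{equation} \label{bessel}
\frac1{|W_r|}\sum_w|S_w|\,a_w^2\le q^r=\frac1{|W_r|}\sum_w|S_w|.
\end{equation}
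We will show that every $a_w$ is an odd integer.

Put $\ell(\Phi)=(\Phi(su)-\Phi(su^*))/2\kappa$. We claim that $\ell(\tchi)$ is an algebraic integer for every extended character $\tchi$. Let $\bar U$ be the unipotent radical of the Borel subgroup of $\bar C$ normalized by $u$. The group $\langle s,u,U\rangle$ has a projection $\pi$ to $G_m\langle\tau\rangle$, given by the middle block. It also has homomorphisms $x_1,\dots,x_r$ onto $\bbF_q$, trivial on $s$. These are the coordinates at the simple roots outside the small factor, or at the $u$-orbits of such roots if $p=2$.

An element $v\in Uu$ is regular if and only if $\pi(sv)$ is regular and all $x_i(v)\ne0$. The regular elements form a proportion $Mq^{-l}$ of $Uu$, where $M$ is an integer prime to $p$, and half of them lie in each class. The map $\pi$ carries $z$ to the corresponding element of the small factor, so it separates the two classes. The function equal to $q$ where $x_i\ne0$, and to $0$ elsewhere, is a generalized character. Hence
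\[
\frac{q^r}{|U|}\sum_{v\in Uu,\ x_1(v)\cdots x_r(v)\ne0}\tchi(sv)\,\overline{\tchi_c(\pi(sv))}=\pm M\ell(\tchi)
\]
is an algebraic integer, being the trace of $su$ on the $U$-invariants of a virtual representation. On the other hand, a power of $p$ times $\ell(\tchi)$ is an algebraic integer. This is clear for $p=2$. For odd $p$ it holds because $su^*$ is conjugate to a scalar multiple of $su$, so that $\tchi(su^*)=\pm\tchi(su)$. The claim follows.

Thus $a_w=\pm\ell(R_w(1,\tchi_c))$ is an integer. Let $w^+$ have the same cycle lengths as $w$, with all cycles positive. Lemma \ref{parity}(a) gives $R_w(1,\tchi_c)\equiv R_{w^+}(1,\tchi_c)$ modulo $2\cZ$, so $a_w\equiv a_{w^+}\pmod 2$. The function $Q_{w^+}$ is Harish-Chandra induced from the product of a Green function of a linear factor with $\Delta_0$. A regular unipotent element normalizes just one conjugate of the parabolic subgroup involved, and its image in the Levi coset is regular. So (a) for linear factors gives $a_{w^+}=\pm1$.

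Every $a_w$ is therefore odd, and (\ref{bessel}) is an equality. Hence $a_w=\pm1$, and $\Delta$ lies in the span of the $Q_w$. In particular $\Delta$ is orthogonal to the Green functions of tori. These are thus constant on the regular unipotents, which completes the proof of (a). Finally, (a) shows that $Q_w$ is orthogonal to $1_\reg$, so $Q_w(u^*)=-Q_w(u)$.
\end{proof}

\section{Character values} \label{values}

\noindent Let $\cM$ be the complex algebra with a basis element $[f]$ for each monic $f\in\bbF_q[X]$, and with $[f_1][f_2]=[f_1f_2]$. For $t\in S(k,e)$ we have
\[
f_t=\prod_{i=0}^{k-1}(X-t^{q^i})(X-t^{-q^i}).
\]
Given $m$, with $j$ as in the table, define algebra homomorphisms $E,E^\circ:\cA\to\cM$ by
\begin{align*}
E(I(k,e,\xi))&=e^j\sum_{t\in S(k,e)}\theta_\xi(t)[f_t],\\
E^\circ(I(k,e,\xi))&=e^j\Big(e\,[(X-1)^{2k}]+\sum_{1\ne t\in S(k,e)}\theta_\xi(t)[f_t]\Big).
\end{align*}
The second is needed in only one situation. If $p$ is odd, $m\in\{0,2\}$ and $f_g(1)=0$, let $\nu(g)$ be $1$ or $-1$ according as the factor $\SO(V^1)$ is split or not. In all other cases put $\nu(g)=0$.

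Multiplication by $\delta$ interchanges $c(0)$ and $c(\half)$, so the hypothesis on $c$ in the next theorem is no restriction.

\begin{theorem} \label{main}
Let $n$ and $q$ be arbitrary, and let $\chi_\lambda$ be a real-valued irreducible character of $G_n$ whose core $c$ satisfies $|c(0)|\ge|c(\half)|$. Let $g\in G_n\tau$ be regular. Then $\tchi_\lambda(g)=0$ unless $c=c_m$ for some $m$ and $f_m$ divides $f_g$. In that case
\[
\tchi_\lambda(g)=\pm\gamma_m(g)\cdot\Big(\text{the coefficient of $[f_g/f_m]$ in }E(\bs_\lambda)+\nu(g)E^\circ(\bs_\lambda)\Big).
\]
Here $\bs_\lambda$ is as in Theorem \ref{structure}, $\gamma_m(g)^2=(\epsilon q)^{\lfloor m/2\rfloor}$, and the sign depends on the choice of extension but not on $g$.
\end{theorem}

\begin{proof}
Write $g=su$. By Proposition \ref{local}, the indicator function of the $C$-class of $u$ is a combination of functions $R_K^C(\Delta_K)$. Here $\bar K^1$ is the product of a torus part and at most two small factors, and $\Delta_K$ is the unipotently supported product of their functions $\Delta_0$. We have $\bar K=\bar C\cap\bar L$ for a Levi coset conjugate to $\bar T_w^1\times\bar G_m\tau$, with $m$ in the table.

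The semisimple parts of the elements of $\cO_m$ form at most two $G_m$-classes. When there are two, they differ by a twist of determinant $-1$, so $\delta$ separates them. By (\ref{charformula}) and Lemma \ref{six}, the number $\langle\Phi_s,R_K^C(\Delta_K)\rangle$ is therefore the scalar product of $\Phi$ with a fixed element of $\cA\tchi_{c_m}+\cA\,\delta\tchi_{c_m}$, the second summand being absent for $p=2$. If $c$ is not in the table, Theorem \ref{structure} shows that $\tchi_\lambda$ is orthogonal to all these spaces. Hence $\tchi_\lambda(g)=0$.

Now let $c=c_m$ and $n=m+2r$. For $t\in S_w$, let $1_t$ be its indicator function, and put $a(w,t)=R_w(1_t,\tchi_c)(g)$. By (\ref{charformula}) and Lemma \ref{six}, this vanishes unless $f_tf_m=f_g$. So we may assume that $f_m\mid f_g$, and we consider only such pairs $(w,t)$. By Proposition \ref{local}, each double coset which meets the support in (\ref{charformula}) contributes a term of absolute value $|\gamma_m(g)|$. We claim that the number of these double cosets is
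\[
N(w,t)=1+\nu(g)\,\sgn(w_1),
\]
where $w_1$ consists of the cycles of $w$ on which $t$ is $1$.

If $p=2$ or $f_g(1)\ne0$, the centralizers involved are connected, and there is one double coset. If $p$ is odd and $f_m(1)=0$, the support has two $L$-classes of semisimple parts, of which exactly one is conjugate to $s$. Its centralizer in $L$ meets both components of its centralizer in $\bar G_n$, so again there is one double coset. In the remaining case there is one $L$-class, with connected centralizer in $\bar L$. The orthogonal factor of its centralizer in $\bar G_n$ has a maximal torus of type $w_1$. So this class is conjugate to $s$ exactly when $\sgn(w_1)=\nu(g)$, and it then gives two double cosets. This proves the claim.

The $t\in(\bbK^\times)^r$ with $f_tf_m=f_g$ form one $W_r$-orbit. For each of them, the $w$ with $t\in S_w$ form a coset of the stabilizer of $t$. If $\nu(g)\ne0$, then $\sgn(w_1)$ sums to zero over this coset. Together with Theorem \ref{structure}, this gives
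\begin{equation} \label{mean}
\frac1{|W_r|}\sum_{w,t}N(w,t)=1,\qquad
\frac1{|W_r|}\sum_{w,t}\sgn(w)^ja(w,t)=\tchi_{c[r]}(g),
\end{equation}
where $\tchi_{c[r]}=h_r(Y_0^+)\tchi_c$.

We next show that $\tchi_{c[r]}(g)=\pm\gamma_m(g)$, with a sign independent of $g$. For $m\le1$, the character $\chi_{c[r]}$ is trivial. For $m\ge2$, it suffices by Lemmas \ref{weil} and \ref{six} to prove that $\Theta_r^<(g)=0$. By parity, $\Theta_r^<=0$ if $m=2$, and $\Theta_r^<$ involves only the core $c_1$, $c_2$ or $c_0$ when $m$ is $3$, $4$ or $6$ respectively. Twist $u$ inside $\bar C$ by the element $z$ of the factor of type (A) or (C) if $m=3$, and of type (B) or (D) if $m=4,6$. By (\ref{charformula}) and Proposition \ref{local}, this negates $\tchi_{c[r]}(g)$. It leaves $\Theta_r^<(g)$ unchanged, since only Green functions of tori occur for it in that factor. By Lemma \ref{six} it negates $\Theta_r(g)$. Hence $\Theta_r^<(g)=0$.

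As $|a(w,t)|\le N(w,t)|\gamma_m(g)|$, we now have equality in the triangle inequality for the second sum in (\ref{mean}). Thus $a(w,t)=\sgn(w)^jN(w,t)\,\tchi_{c[r]}(g)$, and so
\[
R_w(\theta,\tchi_c)(g)=\tchi_{c[r]}(g)\,\sgn(w)^j\sum_{t\in S_w,\ f_t=f_g/f_m}\big(1+\nu(g)\sgn(w_1)\big)\theta(t).
\]
This is the required formula with $\bs_\lambda$ replaced by a monomial in the operators $I(k,e,\xi)$. The theorem follows by linearity from Theorem \ref{structure}.
\end{proof}

When $f_g$ has a single root, the coefficient is easy to extract. Part (a) below is the theorem of Gow and Vinroot for odd $q$, and part (b) contains their conjecture.

\begin{theorem} \label{oddq}
Let $q$ be odd, let $g\in G_n\tau$, and let $\chi=\chi_\lambda$ be real-valued.

(a) If $n$ is odd and $g^2$ is regular unipotent, then $\tchi(g)=\pm1$ when $p\nmid\chi(1)$, and $\tchi(g)=0$ otherwise.

(b) If $n=2l$ and $-g^2$ is regular unipotent, then
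\[
\tchi(g)=\begin{cases}
\pm1 & \text{if $p\nmid\chi(1)$ and $|\lambda(0)|$ is even,}\\
\pm\sqrt{\epsilon q} & \text{if $p\nmid\chi(1)$ and $|\lambda(0)|$ is odd,}\\
0 & \text{if $p\mid\chi(1)$.}
\end{cases}
\]
The first case occurs for $q^l$ characters and the second for $q^{l-1}$. For the unitary group, the latter are exactly the characters of degree prime to $p$ with Frobenius--Schur indicator $-1$.
\end{theorem}

\begin{proof}
Let $t_0=\pm1$ be the root of $f_g$. Up to multiplication by $\delta$, only the core $c_1$ matters in (a), and only $c_0$ and $c_2$ matter in (b). In each case $\nu(g)=0$. The coefficient in Theorem \ref{main} is the image of $\bs_\lambda$ under the substitution $I(k,e,\xi)\mapsto e^j\theta_\xi(t_0)$.

This sends $p_k(Y_\fo)$ to $(\pm1)^k$, with a sign depending only on $\fo$. Since $\sigma_k(0)=(-1)^j$, it sends $p_k(Y_0^+)$ to $1$ and $p_k(Y_0^-)$ to $0$. In (a) we have $j=0$ and $\sigma_k(\half)=1$. In (b) we have $\sigma_k(\half)=-(-1)^j$ and $\theta_{1/2}(-1)=e\eta^k$. So $p_k(Y^+_{1/2})$ goes to $1$ or $\eta^k$, and $p_k(Y^-_{1/2})$ goes to $0$.

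Thus each $Y_\xi^-$ becomes empty, and every other set of variables becomes a single variable $\pm1$. The image of $\bs_\lambda$ is $\pm1$ if all $\lambda(\xi)^-$ are empty and all $\lambda(\xi)^+$ and $\lambda(\fo)$ have at most one part, and it is $0$ otherwise. For the cores in question this condition says that $p\nmid\chi(1)$.

For any fixed core $c$ with $n=|c|+2r$, the labels satisfying the condition correspond to the multisets of $r$ pairs $\{\pm\xi\}$ which are stable under multiplication by $q$. Identifying $\Xi$ with $\bbK^\times$ and applying $t\mapsto t+t^{-1}$, we match these with the $q^r$ monic polynomials of degree $r$ over $\bbF_q$. Finally, for the unitary group, $\tchi$ is real if the indicator is $1$ and purely imaginary if it is $-1$, by \cite{TV} and \cite[Section 6]{GV}.
\end{proof}

\section{Characteristic two} \label{chartwo}

\noindent Let $q$ be even. The coset $G_n\tau$ now contains regular unipotent elements. For odd $n$ they are the elements whose square is regular unipotent in $G_n$, and for even $n$ their squares have type $(n-1,1)$.

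\begin{theorem} \label{evenq}
Let $q$ be even, let $g\in G_n\tau$ be regular unipotent, and put $l=\lfloor n/2\rfloor$. Let $\chi_\lambda$ be real-valued. If $\lambda(\xi)$ has more than one part for some $\xi\ne0$, then $\tchi_\lambda(g)=0$. Otherwise
\[
\tchi_\lambda(g)=\begin{cases}
\pm1 & \text{if $\lambda(0)$ has at most one part,}\\
\pm\sqrt{\epsilon q} & \text{if $\lambda(0)=(2a,1)$ with $a\ge1$,}\\
\pm q\sqrt{\epsilon q} & \text{if $\lambda(0)=(2a+1,2,1)$ with $a\ge1$,}\\
0 & \text{in all other cases.}
\end{cases}
\]
The first case consists of the $q^l$ real-valued characters of odd degree. The second occurs for odd $n\ge3$, for $q^{l-1}$ characters. The third occurs for even $n\ge6$, for $q^{l-3}$ characters.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} to the cores $c_0$, $c_1$, $c_3$ and $c_6$, with the substitution from the proof of Theorem \ref{oddq} for $t_0=1$. The coefficient is $\pm1$ if every $\lambda(\fo)$ has at most one part and $\lambda(0)$ arises from its $2$-core by lengthening the first row. Otherwise it is $0$. The numbers of such labels were found in the same proof.
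\end{proof}

In \cite[Section 7]{GV}, the rational regular unipotent elements of the coset are taken to form a single class. In cases (C) and (D) they form two, and the argument given there computes the mean of $\tchi$ over both. This mean is indeed $\pm1$ or $0$, because the additional values in Theorem \ref{evenq} have opposite signs on the two classes. The smallest general linear example is $\GL(3,\bbF_2)\langle\tau\rangle\cong{\rm PGL}(2,\bbF_7)$. Its elements of order $8$ square to regular unipotent elements, and on them the extensions of the character of degree $6$ take the values $\pm\sqrt2$.

\end{document}
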